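\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\bh}{\widehat{\beta}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{argmin}

\title{High-dimensional robust regression under the Marchenko--Pastur condition:\\ general convex losses, with or without ridge regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

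\begin{abstract}
Let $p/n$ have a finite positive limit and let
$$
\bh\in\argmin_{\beta\in\R^p}\ \frac1n\sum_{i=1}^n\rho(\eps_i-X_i'\beta)+\frac\tau2\norm{\beta}^2 .
$$
El Karoui identified the limit of $\norm{\bh}$ through a system of two scalar equations, for smooth $\rho$ and concentrated $X_i$'s with independent entries. We show that, for i.i.d.\ centered isotropic $X_i$'s, the only property needed is the weak law of large numbers for quadratic forms, $(X_i'AX_i-\tr A)/p\to0$. This property is also necessary if the result is to hold for all projections of the design of proportional dimension.

The loss is any convex function satisfying one integrability condition with respect to the errors. Under a small-ball condition we also treat $\tau=0$, without strong convexity. In particular, the system gives the error of unpenalized Huber, least absolute deviation and quantile regression for every design with i.i.d.\ entries of mean $0$ and variance $1$.

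The main tool is a structure theorem: every linear form in $X_i$ becomes Gaussian after the removal of one of $e^{o(p)}$ fixed directions.
\end{abstract}

\section{Introduction}

A regression $M$-estimate fits the model $Y_i=X_i'\beta_0+\eps_i$ by minimizing $\sum_i\rho(Y_i-X_i'\beta)$ for a convex function $\rho$. For fixed $p$ its behavior goes back to Huber \cite{Huber}. When $p/n$ has a positive limit, El Karoui, Bean, Bickel, Lim and Yu \cite{EBBLY} predicted that the norm of the error converges to a constant determined by two scalar equations. El Karoui \cite{EK13} proved this for the ridge-regularized estimator with $\beta_0=0$. He assumed a smooth loss of polynomial growth, light-tailed errors with a unimodality property, and concentrated $X_i$'s with i.i.d.\ entries. Removing the penalty required strong convexity. His later paper \cite{EK18} allows heavy-tailed errors, elliptical rescalings and $\beta_0\neq0$.

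For Gaussian designs much more is known. Donoho and Montanari \cite{DM} used approximate message passing. Thrampoulidis, Abbasi and Hassibi \cite{TAH} used Gordon's inequality to treat non-smooth losses, assuming that the limiting problem has a unique solution. Bellec and Koriyama \cite{BK} proved existence and uniqueness for Lipschitz losses.

For non-Gaussian designs, the closest results are the following. Han and Shen \cite{HS} treat ridge-regularized estimators with a non-smooth Lipschitz loss, for independent entries with more than six moments. Zhang, Louart, Tiomoko and Liao \cite{ZLTL}, following \cite{YLTL}, allow dependent entries and general response models. They assume a Poincar\'e inequality, a $C^4$ loss with bounded derivatives and positive curvature, and a strongly convex or $\ell_1$ penalty. Montanari and Saeed \cite{MS} prove universality over parameter sets on which $X_i'\beta$ is assumed to be asymptotically Gaussian. Zhou, Venkataramanan and Zou \cite{ZVZ} study unpenalized heteroscedastic Huber regression with i.i.d.\ entries, assuming a restricted secant inequality for the empirical objective.

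The corresponding question for the spectrum has a complete answer. Yaskov \cite{Y16} showed that the Marchenko--Pastur law holds for all projections of an isotropic design if and only if quadratic forms obey a weak law of large numbers. We prove that the same condition governs robust regression.

\subsection{Focus of the paper}

We study the minimizers of
\begin{equation}\label{eq:F}
F_n(\beta)=L_n(\beta)+\frac\tau2\norm\beta^2,\qquad L_n(\beta)=\frac1n\sum_{i=1}^n\big[\rho(\eps_i-X_i'\beta)-\rho(\eps_i)\big],
\end{equation}
for a fixed $\tau\ge0$. Our assumptions are these.
\begin{itemize}
\item \textbf{A1}: $p/n\to\kappa\in(0,\infty)$. The $X_i$'s are independent copies of a vector $X\in\R^p$ with mean $0$ and covariance $\id_p$. The $\eps_i$'s are independent copies of a fixed random variable $\eps$, and are independent of the $X_i$'s.
\item \textbf{A2}: $\displaystyle \delta_p:=\sup_{\norm A_{op}\le1}\frac1p\E|X'AX-\tr A|\to0$.
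\item \textbf{A3}: $\rho:\R\to\R$ is convex and $\E\big[\rho(\eps)-\min_x\{\rho(x)+(\eps-x)^2/2\}\big]<\infty$.
\end{itemize}
In the unregularized case we add two more.
\begin{itemize}
\item \textbf{U1}: $\kappa<1$ and $\rho$ has a unique minimizer.
\item \textbf{U2}: $\liminf_p\inf_{\norm\theta=1}\E|X'\theta|>0$.
\end{itemize}
Let $\prox_c(\rho)(z)=\argmin_x\{c\rho(x)+(z-x)^2/2\}$, and let $Z\sim\mathcal N(0,1)$ be independent of everything else. The system of \cite{EBBLY,EK13} is
\begin{equation}\label{eq:system}
\left\{\begin{aligned}
\E\big[[\prox_c(\rho)]'(\eps+rZ)\big]&=1-\kappa+\tau c,\\
\E\big[(\eps+rZ-\prox_c(\rho)(\eps+rZ))^2\big]&=\kappa r^2 .
\end{aligned}\right.
\end{equation}
The proximal map is Lipschitz, so the derivative exists almost surely when $r>0$.

\begin{theorem}\label{thm:main}
Assume \textbf{A1--A3}, and also \textbf{U1--U2} if $\tau=0$. The system \eqref{eq:system} has at most one solution $(r,c)\in(0,\infty)^2$. Set $r=0$ if it has none. For any random vectors $\bh$ with $F_n(\bh)\le\min F_n+o_P(1)$,
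$$
\norm{\bh}\to r\quad\text{in probability.}
$$
The empirical law of the residuals $\eps_i-X_i'\bh$ converges weakly, in probability, to the law of $\prox_c(\rho)(\eps+rZ)$, or to that of $\eps$ if $r=0$. If $\tau>0$ and $\bh$ is the exact minimizer, then $\norm\bh\to r$ in $L_2$, so that $\mathrm{var}(\norm\bh)\to0$.

A solution exists whenever $\rho$ is almost surely differentiable at $\eps$ and $P(\rho'(\eps)\ne0)>0$.
\end{theorem}

Call $(CX_i)_{i\le n}$ a \emph{projection of the design} if $C$ is a deterministic $q\times p$ matrix with orthonormal rows and $q/p$ has a positive limit. Projections inherit \textbf{A1} and \textbf{A2}, with $\kappa$ replaced by $\lim q/n$. The following converse is the regression analogue of Yaskov's theorem.

\begin{theorem}\label{thm:converse}
Assume \textbf{A1}, and take $\rho(x)=x^2/2$ and $\eps\sim\mathcal N(0,1)$. Suppose that, for every $\tau>0$ and every projection of the design, the norm of the minimizer converges in probability to the corresponding $r$. Then \textbf{A2} holds.
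\end{theorem}

When $\tau=0$, equivariance extends Theorem \ref{thm:main} to any $\beta_0$ and to predictors $\Sigma^{1/2}X_i$ with $\Sigma$ invertible: $\norm{\Sigma^{1/2}(\bh-\beta_0)}\to r$. For $\tau>0$ and Lipschitz $\rho$, Theorem \ref{thm:signal} treats any $\beta_0$ of bounded norm. We do not obtain rates of convergence, nor limit laws for individual coordinates.

\subsubsection*{Remarks on the assumptions}

Assumption \textbf{A2} is equivalent to $(X'A_pX-\tr A_p)/p\to0$ in probability for all sequences $A_p$ of bounded operator norm. Indeed, for $A_p\succeq0$ this variable is centered and bounded below. For independent entries, \textbf{A2} is Lindeberg's condition \cite[Proposition 2.1]{Y15}.

In particular, \textbf{A2} holds for i.i.d.\ entries with any fixed law of mean $0$ and variance $1$. So does \textbf{U2}, by symmetrization and Khintchine's inequality. Both also hold under a Poincar\'e inequality with bounded constant, and for $4$-wise independent signs. In these two cases $\mathrm{var}(X'AX)=O(\norm A_F^2)$ and $\E(X'\theta)^4=O(\norm\theta^4)$. The convex concentration assumed in \cite{EK13} implies \textbf{A2}, as shown in the appendix of that paper, so the independence of the entries required there is not needed.

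Assumption \textbf{A3} holds if $\E\psi(\eps)^2<\infty$ for some subgradient $\psi$ of $\rho$. It therefore places no restriction on the errors when $\rho$ is Lipschitz. It also holds if $\rho$ is bounded below and $\E\rho(\eps)<\infty$, however fast $\rho$ grows.

Assumption \textbf{U2} is necessary for the statement of Theorem \ref{thm:main} when $\tau=0$ and $\rho$ is Lipschitz. If $\E|X'\theta_p|\to0$ for unit vectors $\theta_p$, then $\bh+s\theta_p$ is an approximate minimizer for every fixed $s$.

\subsubsection*{Notations}

We write $\norm\cdot$ for the Euclidean norm, $\norm\cdot_F$ for the Frobenius norm, and $\norm\cdot_2$ for the $L_2$ norm of a random variable. The point of $[-K,K]$ closest to $t$ is $[t]_K$. The $n\times p$ matrix $G$, with rows $G_i'$, and the vectors $g\in\R^p$ and $\bZ=(Z_1,\dots,Z_n)$ have independent $\mathcal N(0,1)$ entries and are independent of the data. The vector $\gamma$ is uniform on the unit sphere of $\R^p$. ``With high probability'' means with probability tending to $1$.

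\section{Preliminaries}

\subsection{General remarks}

Put $f(\eps,t)=\rho(\eps-t)-\rho(\eps)$. Let $x=\prox_1(\rho)(\eps)$, $u=\eps-x$ and $k=\rho(\eps)-\rho(x)-u^2$. Since $u\in\partial\rho(x)$, we have $k\ge0$ and
\begin{equation}\label{eq:minorant}
f(\eps,t)\ge-ut-k\qquad\text{for all }t .
\end{equation}
The variable in \textbf{A3} equals $k+u^2/2$, so $u\in L_2$ and $k\in L_1$. We write $u_i,k_i$ for their values at $\eps_i$. For a function $h(\eps,t)$ and $c>0$, let
$$
h_c(\eps,x)=\inf_t\Big\{h(\eps,t)+\frac{(t-x)^2}{2c}\Big\}.
$$

\begin{lemma}\label{lem:basic}
Under \textbf{A1--A2}, the following hold.
\begin{enumerate}
\item[(a)] For every $p\times p$ matrix $A$, $\E|X'AX-\tr A|\le3\sqrt{p\delta_p}\,\norm A_F$.
\item[(b)] If $v(\eps)\in L_2$, then $\norm{n^{-1}\sum_iv(\eps_i)X_i}^2\to\kappa\E v(\eps)^2$ in $L_1$.
\item[(c)] There is $C=C(\kappa)$ such that, for every fixed $K\ge C$,
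$$
\sup_{\norm\theta\le1}\frac1n\sum_{i=1}^n(|X_i'\theta|-K)_+\le CK^{-1/2}+o_P(1).
$$
In particular, $\sup_{\norm\theta\le1}n^{-1}\sum_i|X_i'\theta|$ is at most a constant with high probability.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may take $A$ symmetric. Its eigenvalues of modulus at most $\lambda$ contribute at most $\lambda p\delta_p$. The others have total modulus at most $\norm A_F^2/\lambda$ and contribute at most twice that. Take $\lambda=\norm A_F/\sqrt{p\delta_p}$.

(b) Let $s_n=n^{-1}\sum_iv(\eps_i)^2$, condition on the errors and expand the square. The diagonal terms sum to $ps_n/n$, up to an $L_1$ error of at most $p\delta_ps_n/n$. The sum of the others has second moment at most $2ps_n^2/n^2$.

Part (c) is proved in Appendix \ref{app:tails}. It replaces a bound on the operator norm of the design, which can fail under our assumptions.
\end{proof}

We use the Gaussian min-max theorem \cite{Gordon,TOH} in the following form.

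\begin{lemma}\label{lem:gordon}
Let $S\subset\R^p$ be compact and $\cC\subset\R^n$ closed. Let $\mathcal E$ be the event that $\norm{t-\norm w\bZ}\le g'w$ for some $w\in S$ and $t\in\cC$. Then $P(GS\cap\cC\ne\emptyset)\le2P(\mathcal E)$. If $S$ and $\cC$ are convex and compact, then also $P(GS\cap\cC=\emptyset)\le2P(\mathcal E^c)$.
\end{lemma}

For compact $\cC$, this is the theorem applied to $\min_{w\in S,t\in\cC}\max_{\norm v\le1}v'(Gw-t)$, with the threshold decreasing to $0$. See \cite{MM} for the version that allows a variable, here $t$, which does not multiply $G$. The first bound extends to closed $\cC$ by monotonicity.

\subsection{On the limiting problem}

We describe the limit by the Hilbert space problem of Bellec and Koriyama \cite{BK}, with an extra term for the non-Gaussian part of $X'\beta$. Let $\xi$ be centered, square integrable and independent of $(\eps,Z)$. For $a\ge0$, put
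$$
\cL(V)=\E f(\eps,V),\qquad M(a,\xi)=\min\big\{\cL(V):\norm{V-\xi-aZ}_2\le\sqrt\kappa\,a\big\},\qquad M(a)=M(a,0).
$$
Here $V$ ranges over square integrable functions of $(\eps,\xi,Z)$. By Jensen's inequality, allowing $V$ further randomness does not change the value. By \eqref{eq:minorant} and Fatou's lemma, $\cL$ is convex and lower semicontinuous on $L_2$, with values in $(-\infty,\infty]$. The minimum is therefore attained. Moreover,
\begin{equation}\label{eq:dual}
M(a,\xi)=\sup_{c>0}\Big\{\E f_c(\eps,\xi+aZ)-\frac{\kappa a^2}{2c}\Big\}.
\end{equation}
For $a=0$ this is monotone convergence as $c\downarrow0$. For $a>0$ it is Lagrange duality. Indeed, a bounded truncation of $\xi+aZ$ that vanishes for large $|\eps|$ is strictly feasible and has $\cL<\infty$, and the pointwise minimizer defining $f_c$ is in $L_2$ by \eqref{eq:minorant}.

\begin{proposition}\label{prop:scalar}
Assume \textbf{A3}, and \textbf{U1} if $\tau=0$.
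\begin{enumerate}
\item[(a)] The function $M(a)+\tau a^2/2$ has a unique minimizer $r\ge0$. Call its minimum $m_*$.
\item[(b)] The system \eqref{eq:system} has a solution in $(0,\infty)^2$ if and only if $r>0$. The solution is then unique and of the form $(r,c)$. In that case $V_*=\eps-\prox_c(\rho)(\eps-rZ)$ is the only minimizer defining $M(r)$, and $M(r)=\E f_c(\eps,rZ)-\kappa r^2/(2c)$.
\item[(c)] If $\rho$ is almost surely differentiable at $\eps$ and $P(\rho'(\eps)\ne0)>0$, then $r>0$.
\item[(d)] We have $M(a,\xi)\ge M(a)$. If $\tau=0$ and $M(r,\xi)=M(r)$, then $\xi=0$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app:scalar}.

\section{Approximating $X'\beta$ by a Gaussian: leaving out one direction}\label{sec:structure}

When $X$ has independent entries, $X'\beta$ becomes Gaussian once the few large coordinates of $\beta$ are removed. We look for a substitute that uses only \textbf{A1--A2}. The role of the $\ell_\infty$ norm is played by the seminorm
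$$
N(w)=\sup_{\theta\in\R^p}e^{-\norm\theta}|w'd(\theta)|,\qquad d(\theta)=\E\big[(X-\ii\theta)e^{\ii X'\theta}\big].
$$
The vector $d(\theta)$ measures the failure of Gaussian integration by parts. Since $|w'd(\theta)|\le(1+\norm\theta)\norm w$, we have $N(w)\le\norm w$.

\subsection{Deterministic aspects}

\begin{lemma}\label{lem:cf}
If $w\perp b$, then $\big|\E e^{\ii X'(b+w)}-e^{-\norm w^2/2}\,\E e^{\ii X'b}\big|\le e^{\norm{b+w}}N(w)$.
\end{lemma}

\begin{proof}
With $\theta=b+sw$, the derivative in $s$ of $e^{\norm\theta^2/2}\E e^{\ii X'\theta}$ is $\ii e^{\norm\theta^2/2}w'd(\theta)$. Integrate over $[0,1]$, where $\norm\theta\le\norm{b+w}$.
\end{proof}

\subsection{Probabilistic aspects}

The next result is the core of the paper. Its proof uses Eldan's stochastic localization \cite{Eldan}, in the Gaussian channel formulation of El Alaoui and Montanari \cite{EM}.

\begin{theorem}\label{thm:width}
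Under \textbf{A1--A2}, $\E N(\gamma)\to0$.
\end{theorem}

\begin{proof}
Suppose that $P(N(\gamma)>\alpha)\ge\alpha$ along a subsequence, for some $\alpha>0$. Since $(1+x)e^{-x}\to0$, there is $R=R(\alpha)$ such that on this event we can choose $W=W(\gamma)$ measurably with $\norm W\le R$ and $|\gamma'd(W)|>\alpha$. Partition the bounded range of $(\gamma'W,\gamma'd(W))\in\R\times\mathbb C$ into $O(p^3)$ cells of diameter $1/p$, and condition on the most likely cell.

After passing to a further subsequence, we obtain a random pair $(U,W)$ with these properties:
\begin{itemize}
\item $\norm U=1$ and $\norm W\le R$;
\item $U$ has density $O(p^3)$ with respect to the law of $\gamma$;
\item $U'W\to q$ and $U'd(W)\to z$ uniformly, for constants $q$ and $z\ne0$.
\end{itemize}
Taking $X$ independent of $(U,W)$, we have
\begin{equation}\label{eq:z}
z=\lim\E\big[(X'U-\ii q)e^{\ii X'W}\big].
\end{equation}
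We will show that $z=0$. Fix $\nu\in(0,1)$.

\medskip\noindent\textbf{a) Observing $W$ in noise.}
Let $y_t=tW+B_t$, where $B$ is an independent Brownian motion in $\R^p$. Write $\avg\cdot_y$ for the law of $(U,W)$ tilted by $\exp(y'W-t\norm W^2/2)$. At $y=y_t$ this is the conditional law given $(y_s)_{s\le t}$. Let
$$
m(y)=\avg U_y,\qquad\mu(y)=\avg W_y,\qquad C(y)=\nabla m(y)=\avg{UW'}_y-m(y)\mu(y)',
$$
and let $J(y)$ be the $2p\times p$ Jacobian of $(m,\mu)$. Uniformly in $y$,
\begin{equation}\label{eq:trace}
\tr C(y)=q-m(y)'\mu(y)+o(1).
\end{equation}
By the filtering equation, the martingale $(m,\mu)(y_t)$ has differential $J(y_t)\,d\widetilde B_t$ for a Brownian motion $\widetilde B$. Hence $\int_0^\infty\E\norm{J(y_t)}_F^2\,dt\le1+R^2$. We fix $t\in[\nu p,2\nu p]$ such that, writing $y=y_t$ from now on,
\begin{equation}\label{eq:frob}
\E\norm{J(y)}_F^2\le\frac{1+R^2}{\nu p}.
\end{equation}

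The observation says little about $U$. The mutual information of $U$ and $y$ is at most $tR^2/2$. So the law of $(U,y)$ has relative entropy at most $\nu pR^2+O(\log p)$ with respect to the product of the laws of $\gamma$ and $y$. Apply the entropy inequality to $pU'm(y)-p\norm{m(y)}^2/2$. Since $\E e^{\gamma'v}\le e^{\norm v^2/(2p)}$ and $\E U'm(y)=\E\norm{m(y)}^2$, we get
\begin{equation}\label{eq:smallmean}
\E\norm{m(y)}^2\le2\nu R^2+o(1).
\end{equation}

\medskip\noindent\textbf{b) Shifting $y$ in the direction $X$.}
For any measurable functions $\Gamma=\Gamma_p\ge0$, we claim that
\begin{equation}\label{eq:shift}
\int_{-4}^4\Gamma(y+\lambda X,X)\,d\lambda=O_P\big(\E\Gamma(y,X)\big),
\end{equation}
with constants depending on $\nu$. By \textbf{A2} we may work on the event $\norm X^2/p\in[1/2,2]$. Write $y=y^\circ+sX$ with $s=X'B_t/\norm X^2$. Given $(X,y^\circ)$, the variable $s$ is centered Gaussian with variance $t/\norm X^2\in[\nu/2,4\nu]$. On $\{|s|\le A\}$ the integral is therefore at most
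$$
\int_{-A-4}^{A+4}\Gamma(y^\circ+\lambda X,X)\,d\lambda\le C_{A,\nu}\,\E[\Gamma(y,X)\mid X,y^\circ].
$$
Taking $A$ large and using Markov's inequality proves \eqref{eq:shift}.

First take $\Gamma=|X'C(y)X-\tr C(y)|+\norm{J(y)X}$. As $X$ and $y$ are independent, Lemma \ref{lem:basic}(a) and \eqref{eq:frob} give $\E\Gamma\to0$. The second term of $\Gamma$ shows that $m$ and $\mu$ vary by $o_P(1)$ on the segment $\{y+\lambda X:|\lambda|\le4\}$. By \eqref{eq:trace}, so does $\tr C$. The derivative in $\lambda$ of $X'm(y+\lambda X)$ is $X'C(y+\lambda X)X$, so the first term of $\Gamma$ gives
\begin{equation}\label{eq:linear}
\sup_{|\lambda|\le4}\big|X'm(y+\lambda X)-X'm(y)-\lambda\tr C(y)\big|=o_P(1).
\end{equation}
Next take $\Gamma=|X'\mu(y)|$, whose mean is at most $R$. Uniformly in $|\lambda|\le4$, we obtain
\begin{equation}\label{eq:mgf}
\log\avg{e^{\lambda X'W}}_y=\int_0^\lambda X'\mu(y+sX)\,ds=O_P(1).
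\end{equation}

\medskip\noindent\textbf{c) Analytic continuation.}
Consider the random entire function
$$
H(\lambda)=\big\langle(X'U-X'm(y)-\lambda\tr C(y))\,e^{\lambda X'W}\big\rangle_y .
$$
For real $\lambda$, it equals $\avg{e^{\lambda X'W}}_y$ times the difference in \eqref{eq:linear}. Hence $\sup_{[-1,1]}|H|=o_P(1)$. We also have $\E\avg{(X'U)^2}_y=1$ and $|\tr C|\le2R$. The Cauchy--Schwarz inequality and \eqref{eq:mgf} then show that $H$ is $O_P(1)$ uniformly on the complex disc $|\lambda|\le2$.

By Montel's theorem, for all $A,\eta>0$ there is $\zeta>0$ such that an entire function bounded by $A$ on this disc and by $\zeta$ on $[-1,1]$ has modulus at most $\eta$ at $\ii$. So $H(\ii)\to0$ in probability. As $H(\ii)$ is bounded in $L_2$,
$$
\E H(\ii)=\E\big[(X'U-X'm(y)-\ii\tr C(y))e^{\ii X'W}\big]\to0 .
$$
Comparing with \eqref{eq:z} and using \eqref{eq:trace} and \eqref{eq:smallmean}, we find $|z|\le(1+R)R\sqrt{2\nu}$. Since $\nu$ was arbitrary, $z=0$, a contradiction.
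\end{proof}

\subsection{Consequences}

The first consequence follows by an energy increment argument of the kind used by Frieze and Kannan \cite{FK}.

\begin{proposition}\label{prop:decomp}
There are $\eta_p\to0$ and sets $\mathcal U_p$, consisting of $0$ and $e^{o(p)}$ unit vectors, such that every $\beta\in\R^p$ can be written
\begin{equation}\label{eq:decomp}
\beta=b+w,\qquad b=(e'\beta)e\ \text{ for some }e\in\mathcal U_p,\qquad w\perp b,\qquad N(w)\le\eta_p\norm\beta .
\end{equation}
The same holds for any seminorms that are bounded by $\norm\cdot$ and whose mean on the sphere tends to $0$.
\end{proposition}

\begin{proof}
Write $N(w)=\max_{v\in\mathcal D}v'w$ with $\mathcal D$ a compact subset of the unit ball, and fix $\eta\in(0,1)$. Since $\E N(g)=o(\sqrt p)$, Sudakov's inequality \cite{LT} gives an $\eta$-net $D\subset\mathcal D$ with $\log|D|=o(p)$.

Let $\norm\beta=1$. Start from the subspace $E=\{0\}$. As long as some $v\in D$ has $|v'P_{E^\perp}\beta|>\eta$, adjoin $v$ to $E$. Each step decreases $\norm{P_{E^\perp}\beta}^2$ by at least $\eta^2$. So we stop after at most $\eta^{-2}$ steps, with $N(P_{E^\perp}\beta)\le2\eta$.

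Let $\mathcal U_p$ contain $0$ and an $\eta$-net of the unit sphere of each span of at most $\eta^{-2}$ points of $D$. This requires $e^{o(p)}$ points. Some $e\in\mathcal U_p$ satisfies $\norm{(e'\beta)e-P_E\beta}\le2\eta$, and then $N(w)\le4\eta$. Finally, let $\eta\to0$ slowly enough.
\end{proof}

We fix a decomposition \eqref{eq:decomp} for each $\beta$, and we enlarge $\eta_p$ so that $\E N(\gamma)=o(\eta_p)$. Jensen's inequality gives $\E N(P_Eg)\le\E N(g)$ for every subspace $E$. Hence, if $\gamma_E$ is uniform on the unit sphere of $E$,
\begin{equation}\label{eq:subspace}
\E N(\gamma_E)=o(\eta_p),\quad\text{uniformly over $E$ with $\dim E/p$ bounded below.}
\end{equation}

The second consequence is a comparison with a Gaussian design. We use Lindeberg's method on a soft minimum, row by row, as in \cite{MS}. Because union bounds will follow, we carry it out at the scale of large deviations.

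\begin{proposition}\label{prop:compare}
Fix $L,\eta>0$. The following holds for all large $n$. Let $\norm b\le L$, and let
$$
T\subset\{w\perp b:\ \norm w\le L,\ N(w)\le L\eta_p\},\qquad1\le|T|\le e^{Ln}.
$$
Let $h_1,\dots,h_n:\R\to[-L,L]$ be $L$-Lipschitz, and put
$$
\Phi=\min_{w\in T}\frac1n\sum_ih_i(X_i'b+X_i'w),\qquad\widetilde\Phi=\min_{w\in T}\frac1n\sum_ih_i(X_i'b+G_i'w).
$$
Then, for every $x\in\R$,
$$
P(\Phi\le x-\eta)\le e^{\eta n}\big(P(\widetilde\Phi\le x)+e^{-n}\big),\qquad P(\Phi\ge x+\eta)\le e^{\eta n}\big(P(\widetilde\Phi\ge x)+e^{-n}\big).
$$
\end{proposition}

\begin{proof}
Let $B=4L/\eta$ and
$$
S=-\frac1{Bn}\log\sum_{w\in T}\exp\Big(-B\sum_ih_i(X_i'b+X_i'w)\Big).
$$
Then $\Phi-\eta/4\le S\le\Phi$. Define $\widetilde S$ in the same way. Let $\chi:\R\to[-1,0]$ be $(2/\eta)$-Lipschitz. We claim that
\begin{equation}\label{eq:swap}
\E e^{n\chi(S)}\le e^{o(n)}\,\E e^{n\chi(\widetilde S)},
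\end{equation}
uniformly in $b$, $T$, the $h_i$'s and $\chi$.

Replace $X_i'w$ by $G_i'w$ for one $i$ at a time, conditioning on the other rows. Let $S_{(i)}$ be the soft minimum without the $i$-th term, and let $\avg\cdot$ be the corresponding Gibbs average over $T$. Before the replacement, the integrand is $e^{n\chi(S_{(i)})}J(Q)$, where
$$
Q=\avg{e^{-Bh_i(X_i'b+X_i'w)}},\qquad J(Q)=\exp\Big(n\chi\Big(S_{(i)}-\frac{\log Q}{Bn}\Big)-n\chi(S_{(i)})\Big).
$$
After it, $Q$ becomes $\widetilde Q=\avg{e^{-Bh_i(X_i'b+G_i'w)}}$. Both lie in $[e^{-BL},e^{BL}]$. On this interval $J$ is Lipschitz and bounded away from $0$, with constants depending only on $L$ and $\eta$.

Fix $j$ and take $w^1,\dots,w^j\in T$. By Lemma \ref{lem:cf}, and because $N$ is a seminorm, the characteristic functions of $(X_i'b+X_i'w^l)_{l\le j}$ and $(X_i'b+G_i'w^l)_{l\le j}$ differ by $o(1)$ at each point, uniformly in $b$ and the $w^l$'s. These vectors have bounded second moments, so the bounded-Lipschitz distance between their laws is uniformly $o(1)$. Writing $Q^j$ as an average over $j$ independent samples from $\avg\cdot$, we get $\E Q^j-\E\widetilde Q^j=o(1)$.

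By polynomial approximation, $\E J(Q)=(1+o(1))\E J(\widetilde Q)$, again uniformly. Multiplying over $i$ proves \eqref{eq:swap}.

For the first inequality, take $\chi=0$ on $(-\infty,x-\eta]$ and $\chi=-1$ on $[x-\eta/4,\infty)$. For the second, take $\chi=-1$ on $(-\infty,x]$ and $\chi=0$ on $[x+3\eta/4,\infty)$.
\end{proof}

\section{Bounding $L_n$ from below}\label{sec:lower}

In this section and the next we assume \textbf{A1--A3}. Call $h(\eps,t)$ \emph{admissible} if it is bounded, measurable, and Lipschitz in $t$ uniformly in $\eps$. Then $h_c$ is admissible as well.

\begin{lemma}\label{lem:lower}
Let $h$ be admissible and $c,R>0$. Put $\Lambda(b,a)=\E h_c(\eps,X'b+aZ)-\kappa a^2/(2c)$. With $\beta=b+w$ as in \eqref{eq:decomp},
$$
\inf_{\norm\beta\le R}\Big\{\frac1n\sum_ih(\eps_i,X_i'\beta)-\Lambda(b,\norm w)\Big\}\ge-o_P(1).
$$
\end{lemma}

\begin{proof}
Fix $\eta,\zeta>0$, a vector $b$ with $\norm b\le R$, and $a\in[0,R]$. Let $T$ be a minimal $\zeta$-net of $\{w\perp b:\norm w=a,\ N(w)\le R\eta_p\}$, assumed non-empty. Define $\Phi$ and $\widetilde\Phi$ with $h_i=h(\eps_i,\cdot)$.

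Conditionally on the pairs $(\eps_i,X_i'b)$, apply Lemma \ref{lem:gordon} to $T$ and
$$
\cC=\Big\{t:\frac1n\sum_ih(\eps_i,X_i'b+t_i)\le\Lambda(b,a)-\eta\Big\}.
$$
On $\mathcal E$, some $t\in\cC$ has $\norm{t-a\bZ}\le a\norm g$, and so
$$
\frac1n\sum_ih_c(\eps_i,X_i'b+aZ_i)-\frac{a^2\norm g^2}{2cn}\le\Lambda(b,a)-\eta .
$$
By Hoeffding's inequality and the $\chi^2$ tail bound, this has exponentially small probability, uniformly in $(b,a)$. The same is then true of $\{\widetilde\Phi\le\Lambda(b,a)-\eta\}$. Apply Proposition \ref{prop:compare} conditionally on the errors, with a small enough parameter. It gives $P(\Phi\le\Lambda(b,a)-2\eta)\le e^{-\sigma n}$ for large $n$, with $\sigma>0$ independent of $(b,a)$.

Now take a union bound over the $e^{o(p)}$ pairs $(se,a)$ with $e\in\mathcal U_p$ and $s,a\in\zeta\mathbb Z$ in the above ranges. Given $\beta=b+w$, round $e'\beta$ and $\norm w$ towards $0$ and then move to the net. This moves $\beta$ by at most $3\zeta$. By Lemma \ref{lem:basic}(c) and the Lipschitz continuity of $\Lambda$, the expression in braces changes by $O(\zeta)$, uniformly in $\beta$, with high probability. Since $\eta$ and $\zeta$ are arbitrary, the lemma follows.
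\end{proof}

We now pass to the unbounded function $f$. We place all sample sizes on one probability space.

\begin{proposition}\label{prop:lower}
Let $\varphi$ be admissible. Every sequence of sample sizes has a subsequence along which the following holds almost surely. Let $\beta_n=b_n+w_n$ be any bounded sequence. Suppose that, along a further subsequence, $\norm{w_n}\to a$ and the law of $X'b_n$, with $b_n$ held fixed, tends to that of $\xi$. Then along that subsequence, for every $c>0$,
$$
\liminf\Big\{L_n(\beta_n)+\frac1n\sum_i\varphi(\eps_i,X_i'\beta_n)\Big\}\ge\E(f+\varphi)_c(\eps,\xi+aZ)-\frac{\kappa a^2}{2c}.
$$
In particular, for $\varphi=0$, $\liminf L_n(\beta_n)\ge M(a,\xi)$.
\end{proposition}

\begin{proof}
The variables $X'b_n$ are centered and bounded in $L_2$, so $\xi$ is centered and square integrable. The function $h(\eps,t)=1_{|\eps|\le A}f(\eps,[t]_K)+\varphi(\eps,t)$ is admissible. Let $C_A$ bound the subgradients of $\rho$ on $[-A,A]$. Convexity and \eqref{eq:minorant} give
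$$
(f+\varphi)(\eps,t)\ge h(\eps,t)-C_A(|t|-K)_+-(ut+k)1_{|\eps|>A}.
$$
Choose the subsequence so that Lemma \ref{lem:lower}, Lemma \ref{lem:basic}(b,c) and the law of large numbers hold almost surely, for all integers $A,K,R$ and all rational $c$. If $\norm{\beta_n}\le R$ and $K$ is large, the lower limit in the statement is at least
$$
\E h_c(\eps,\xi+aZ)-\frac{\kappa a^2}{2c}-\frac{CC_AR^{3/2}}{\sqrt K}-R\sqrt{\kappa\E u^21_{|\eps|>A}}-\E k1_{|\eps|>A}.
$$

For all $A$ and $K$ we have $h\ge-|u||t|-k-\sup|\varphi|$. This has two consequences. First, $h_c(\eps,x)\ge-|u||x|-cu^2/2-k-\sup|\varphi|$, which is integrable at $x=\xi+aZ$. Second, for given $(\eps,x)$, the infimum defining $h_c$ may be restricted to a bounded set independent of $A$ and $K$. So $h_c(\eps,x)=(f+\varphi)_c(\eps,x)$ once $A$ and $K$ are large.

Let $K\to\infty$, then $A\to\infty$, and apply Fatou's lemma. For general $c$, use rationals increasing to $c$ and the fact that $(f+\varphi)_c$ is non-increasing in $c$. The last statement follows from \eqref{eq:dual}.
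\end{proof}

\section{Bounding $L_n$ from above}

Proposition \ref{prop:compare} applies only to bounded losses. When $\rho$ grows quickly, a single large value of $X_i'\beta$ can dominate $L_n(\beta)$. We handle this by constructing a good $\beta$ orthogonal to any prescribed small set of rows, and then applying the minimax theorem.

\begin{proposition}\label{prop:upper}
Let $a\ge0$ and $\eta>0$. With high probability, there is $\beta$ with $\norm\beta\le a+\eta$ and $L_n(\beta)\le M(a)+\eta$.
\end{proposition}

\begin{proof}
\textbf{a) Reduction to a bounded $V$.}
Let $V$ attain $M(a)$, and let $V_1$ be strictly feasible for $M(a+1)$ with $\cL(V_1)<\infty$. Move $(V,a)$ slightly towards $(V_1,a+1)$, which makes the constraint strict. Then multiply $V$ by $1_{|V|\le K,|\eps|\le K}$ for a large $K$. By convexity and dominated convergence, $a$ and $\cL(V)$ increase by arbitrarily little.

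It therefore suffices to prove the following. Let $V=v(\eps,Z)$, with $|v|\le K$, $v=0$ for $|\eps|>K$, and $\norm{V-aZ}_2<\sqrt\kappa\,a$. Then, with high probability, some $\beta$ has $\norm\beta\le a$ and $L_n(\beta)\le\cL(V)+6\eta$.

Choose $\zeta\in(0,1/2)$ and then $\pi_0>0$ such that
$$
\norm{V-aZ}_2<\big((1-\zeta)\sqrt\kappa-4\zeta\big)a,\qquad\kappa-2\pi_0>(1-\zeta)^2\kappa .
$$
Enlarge $K$ so that $P(|\eps|>K)<\pi_0$, and let $L_K=\max_{|\eps|,|t|\le K}|f(\eps,t)|$. We condition on a sequence of errors for which the strong laws of large numbers used below hold. In particular, $I_0=\{i:|\eps_i|>K\}$ has at most $\pi_0n$ elements for large $n$.

\medskip\noindent\textbf{b) The Gaussian problem.}
For a subspace $E$ of codimension at most $2\pi_0n$, consider the compact convex sets
\begin{align*}
S_E&=\{w\in E:\norm w\le a,\ N(w)\le\eta_p\},\\
\cC&=\Big\{t\in[-K,K]^n:\frac1n\sum_{i\notin I_0}f(\eps_i,t_i)\le\cL(V)+\eta\Big\}.
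\end{align*}
We claim that there is $\sigma\in(0,1/3)$ such that, for large $n$ and all such $E$,
\begin{equation}\label{eq:feasible}
P(GS_E\cap\cC=\emptyset)\le e^{-3\sigma n}.
\end{equation}
Put $t_i=v(\eps_i,Z_i)$. By the inequalities of Hoeffding and Bernstein, outside an exponentially unlikely event we have $t\in\cC$ and
$$
\norm{t-a\bZ}\le\big((1-\zeta)\sqrt\kappa-4\zeta\big)a\sqrt n,\qquad\norm\bZ\le2\sqrt n,\qquad\norm g\le(1+\zeta)\sqrt{\kappa n}.
$$
By \eqref{eq:subspace}, $aP_Eg/\norm{P_Eg}\in S_E$ with high probability. So the median of $\max_{w\in S_E}g'w$ is at least $a\sqrt{(\kappa-2\pi_0-o(1))n}$. This maximum is $a$-Lipschitz in $g$. By Gaussian concentration, it exceeds $(1-\zeta)a\sqrt{\kappa n}$ outside another exponentially unlikely event.

A maximizer $w$ then has $\norm w\ge(1-2\zeta)a$, whence
$$
\norm{t-\norm w\bZ}\le\norm{t-a\bZ}+4\zeta a\sqrt n\le g'w .
$$
Lemma \ref{lem:gordon} gives \eqref{eq:feasible}.

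\medskip\noindent\textbf{c) Avoiding a prescribed set of rows.}
Choose $\pi_1\in(0,\pi_0]$ such that $\pi_1L_K\le\eta$ and $\{1,\dots,n\}$ has at most $e^{\sigma n}$ subsets of size at most $\pi_1n$. Let $D$ exceed both $(2L_K+6\eta)/\pi_1$ and the Lipschitz constant of $\rho$ on $[-2K-1,2K+1]$. For $|\eps|\le K$, the function
$$
\bar f(\eps,t)=f(\eps,[t]_K)+D(|t|-K)_+
$$
is convex and $D$-Lipschitz in $t$, and $\bar f\ge f$ for $|t|\le K+1$. By Lemma \ref{lem:basic}(c), we can fix $K_1\ge K$ such that, with high probability,
\begin{equation}\label{eq:K1}
D\sup_{\norm\beta\le a}\frac1n\sum_i(|X_i'\beta|-K_1)_+\le\eta .
\end{equation}
Note that $\sigma$ was fixed before $\pi_1$, $D$ and $K_1$.

Let $I\supset I_0$ satisfy $|I\setminus I_0|\le\pi_1n$. Condition on the rows indexed by $I$, and let $E$ be their orthogonal complement. Take $b=0$. Set $h_i=0$ for $i\in I$ and $h_i(t)=\bar f(\eps_i,[t]_{K_1})$ otherwise. Let $T$ be a minimal net of $S_E$ with a small fixed mesh.

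We have $\norm G_{op}=O(\sqrt n)$ with probability at least $1-e^{-n}$. So for a small enough mesh, \eqref{eq:feasible} gives $\widetilde\Phi\le\cL(V)+3\eta$ with probability at least $1-e^{-3\sigma n}-e^{-n}$. Here one $\eta$ comes from $\cC$, one from dropping $I\setminus I_0$, and one from the net. Proposition \ref{prop:compare} then gives $P(\Phi\ge\cL(V)+5\eta)\le e^{-2\sigma n}$.

Take a union bound over $I$ and use \eqref{eq:K1}. With high probability, for every such $I$, the compact convex set
$$
\mathcal S=\Big\{\beta:\ \norm\beta\le a,\ \ X_i'\beta=0\text{ for }i\in I_0,\ \ \frac1n\sum_{i\notin I_0}\bar f(\eps_i,X_i'\beta)\le\cL(V)+6\eta\Big\}
$$
contains a vector $\beta_I$ orthogonal to all the rows indexed by $I$.

\medskip\noindent\textbf{d) Controlling all rows at once.}
By the choice of $D$, every $\beta\in\mathcal S$ satisfies $\sum_i(|X_i'\beta|-K)_+\le\pi_1n$. Given a probability vector $(\nu_i)$, take $I=I_0\cup\{i:\nu_i>1/(\pi_1n)\}$. Then
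$$
\sum_i\nu_i|X_i'\beta_I|\le K+\frac1{\pi_1n}\sum_{i\notin I}(|X_i'\beta_I|-K)_+\le K+1 .
$$
By the minimax theorem, some $\beta\in\mathcal S$ has $\max_i|X_i'\beta|\le K+1$. Since $f\le\bar f$ in this range and $f(\eps,0)=0$, this $\beta$ satisfies $L_n(\beta)\le\cL(V)+6\eta$.
\end{proof}

\section{Putting things together}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statements about the system are in Proposition \ref{prop:scalar}. For the convergence statements, it suffices to show that every sequence of sample sizes has a subsequence along which they hold almost surely.

Choose the subsequence so that three things hold almost surely. First, $F_n(\bh)-\min F_n\to0$. Second, by Proposition \ref{prop:upper}, there are $\beta_n^\circ$ with $\norm{\beta^\circ_n}\le r+1$ and $\limsup F_n(\beta_n^\circ)\le m_*$. Third, Proposition \ref{prop:lower} applies to the countably many $\varphi$ used below. Fix such an outcome.

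\medskip\noindent\textbf{a) The norm.}
Let $\beta_n=\bh$ if $\norm\bh\le r+2$. Otherwise, let $\beta_n$ be the point of norm $r+2$ on the segment from $\beta_n^\circ$ to $\bh$. By convexity, $\limsup F_n(\beta_n)\le m_*$.

Write $\beta_n=b_n+w_n$. By tightness, any subsequence has a further one along which $\norm{w_n}\to a$, $\norm{b_n}\to s$, and $X'b_n$ tends in law to some $\xi$. Proposition \ref{prop:lower} gives
$$
M(a,\xi)+\frac\tau2(a^2+s^2)\le m_* .
$$
By Proposition \ref{prop:scalar}(a,d), $a=r$ and $\tau s^2=0$. If $\tau=0$, part (d) gives $\xi=0$. Then $\E|X'b_n|\to0$ by uniform integrability, and $s=0$ by \textbf{U2}. In all cases, $b_n\to0$ and $\norm{w_n}\to r$. Hence $\beta_n=\bh$ for large $n$, $\norm\bh\to r$ and $L_n(\bh)\to M(r)$.

\medskip\noindent\textbf{b) The residuals.}
If $r=0$, the claim follows from Lemma \ref{lem:basic}(c). Suppose $r>0$, and let $c$ and $V_*$ be as in Proposition \ref{prop:scalar}(b). Let $\phi$ range over a countable convergence-determining class of bounded $1$-Lipschitz functions. For rational $\lambda$, take $\varphi(\eps,t)=\lambda\phi(\eps-t)$.

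The function $t\mapsto f(\eps,t)+(t-rZ)^2/(2c)$ is $(1/c)$-strongly convex with minimizer $V_*$. Therefore
$$
(f+\varphi)_c(\eps,rZ)\ge f_c(\eps,rZ)+\lambda\phi(\eps-V_*)-c\lambda^2/2 .
$$
Proposition \ref{prop:lower} and $L_n(\bh)\to M(r)$ now give
$$
\liminf\frac\lambda n\sum_i\phi(\eps_i-X_i'\bh)\ge\lambda\E\phi(\eps-V_*)-c\lambda^2/2 .
$$
Divide by $|\lambda|$ and let $\lambda\to0$ from each side. This proves the claim, since $\eps-V_*$ has the law of $\prox_c(\rho)(\eps+rZ)$.

\medskip\noindent\textbf{c) Convergence in $L_2$.}
For $\tau>0$, the exact minimizer has $F_n(\bh)\le0$. With \eqref{eq:minorant}, this gives
$$
\norm\bh^2\le\frac4{\tau^2}\Big\lVert\frac1n\sum_iu_iX_i\Big\rVert^2+\frac4{\tau n}\sum_ik_i .
$$
The right side converges in $L_1$ by Lemma \ref{lem:basic}(b). So $\norm\bh^2$ is uniformly integrable.
\end{proof}

\section{From sufficiency to necessity}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
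A symmetric $A$ with $\norm A_{op}\le1$ equals $\int_{-1}^11_{A>s}\,ds-\id_p$. So it suffices to prove \textbf{A2} for orthogonal projections. A projection of rank $q$ contributes at most $2q/p$. Passing to subsequences, we only need to show that $\E\big|\norm{W_1}^2-q\big|=o(n)$ for each projection $W_i=CX_i$ of the design.

Let $\widehat\Sigma=n^{-1}\sum_iW_iW_i'$, and let $\bh_s$ be the estimator with penalty $s$. Then
$$
\E\norm{\bh_s}^2=\frac1n\E\tr\widehat\Sigma(\widehat\Sigma+s)^{-2}\le\frac q{ns^2},\qquad H_n:=\frac1n\E\tr\widehat\Sigma(\widehat\Sigma+\tau)^{-1}=\int_\tau^\infty\E\norm{\bh_s}^2\,ds .
$$
The variables $\norm{\bh_s}^2\le\sum_i\eps_i^2/(4sn)$ are uniformly integrable. By the hypothesis and dominated convergence, $H_n$ has the same limit as for a Gaussian design.

Put $S=n^{-1}W_1'(\widehat\Sigma-W_1W_1'/n+\tau)^{-1}W_1$. The Sherman--Morrison formula gives
$$
\E\frac S{1+S}=H_n,\qquad\tau\E S=\frac qn-H_n+O(1/n).
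$$
Hence the quantity
$$
\frac{\E S}{1+\E S}-\E\frac S{1+S}=\E\frac{(S-\E S)^2}{(1+S)(1+\E S)^2}
$$
also has the same limit as for a Gaussian design. That limit is $0$ by the Marchenko--Pastur theorem. The Cauchy--Schwarz inequality then gives $\E|S-\E S|\to0$.

Finally, $\norm{W_1}^2/n-\tau S$ is non-negative, with mean $H_n+o(1)\le\kappa/\tau+o(1)$. So $\limsup n^{-1}\E\big|\norm{W_1}^2-q\big|\le2\kappa/\tau$. Let $\tau\to\infty$.
\end{proof}

\section{An extension: ridge regularization with a signal}

When $\tau>0$ and $\beta_0\ne0$, the penalty creates a bias, which may point in a non-Gaussian direction. A correction of the following kind appears in \cite{YLTL,ZLTL} for smooth losses and more concentrated designs.

\begin{theorem}\label{thm:signal}
Assume \textbf{A1--A2}. Let $\rho$ be convex and Lipschitz, let $\tau>0$, and let $Y_i=X_i'\beta_0+\eps_i$ with $\beta_0$ deterministic and $\norm{\beta_0}=O(1)$. Let $\bh$ minimize $n^{-1}\sum_i\rho(Y_i-X_i'\beta)+\tau\norm\beta^2/2$, and let $(b_*,a_*)$ minimize
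$$
\Psi_n(b,a)=M(a,X'b)+\frac\tau2\big(\norm{b+\beta_0}^2+a^2\big)
$$
over $\R^p\times[0,\infty)$. Then $\norm{\bh-\beta_0}^2-\norm{b_*}^2-a_*^2\to0$ in probability.

If $N(\beta_0)\to0$, then $\norm{b_*}^2+a_*^2$ differs by $o(1)$ from its value for a Gaussian design. This is the case if $\norm{\beta_0}_\infty\to0$ and $X$ has i.i.d.\ entries with a fixed law.
\end{theorem}

\begin{proof}
We have $M(a,\xi)=\min_{\norm\Delta_2\le\sqrt\kappa}\cL(\xi+a(Z+\Delta))$. So $M$ is Lipschitz in $a$, and in the law of $\xi$ for the Wasserstein distance of order $1$. The constraint defining $M(a,X'b)$ is jointly convex in $(V,b,a)$. Hence $\Psi_n$ is $\tau$-strongly convex and $(b_*,a_*)$ is bounded.

The error $\bh-\beta_0$ minimizes $F^0_n(\beta)=L_n(\beta)+\tau\norm{\beta+\beta_0}^2/2$. By Lemma \ref{lem:basic}(c), its norm is at most a constant with high probability.

\medskip\noindent\textbf{a) Lower bound.}
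Decompose $\bh-\beta_0=b+w$ by applying Proposition \ref{prop:decomp} to the seminorm $\max\{N(w),|\beta_0'w|/(1+\norm{\beta_0})\}$. Section \ref{sec:lower} applies to this decomposition without change, and $\beta_0'w\to0$. Proposition \ref{prop:lower} and the continuity of $M$ give
$$
\min F_n^0\ge\Psi_n(b,\norm w)-o_P(1).
$$

\medskip\noindent\textbf{b) Upper bound.}
Along a subsequence, $a_*\to a$ and $X'b_*$ tends in law to some $\xi$. Couple the $X_i'b_*$ with independent copies $\xi_i$ of $\xi$ so that $\E|X_i'b_*-\xi_i|\to0$. Apply Proposition \ref{prop:upper} to the Gaussian design on $E=\{b_*,\beta_0\}^\perp$, with errors $\eps_i-\xi_i$. Use the identity $f(\eps,\xi+t)=f(\eps,\xi)+f(\eps-\xi,t)$ and \eqref{eq:dual}. With high probability,
$$
\min_{w\in E,\ \norm w\le a+\eta}\frac1n\sum_if(\eps_i,X_i'b_*+G_i'w)\le M(a,\xi)+2\eta .
$$
The minimizer of least norm has a rotation invariant law in $E$. By \eqref{eq:subspace}, we may therefore add the constraint $N(w)\le\eta_p$.

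Replace $f(\eps,t)$ by $f(\eps,[t]_K)$, and the constraint set by a fine net. By Lemma \ref{lem:basic}(c), for large $K$ this changes the minimum by at most $\eta$ with high probability, for either design. The resulting $\widetilde\Phi$ has bounded differences in the triples $(\eps_i,X_i,G_i)$. By McDiarmid's inequality, $P(\widetilde\Phi\ge M(a,\xi)+4\eta)$ is exponentially small. Proposition \ref{prop:compare} transfers the bound to the original design. As $w\perp b_*+\beta_0$ and $\eta$ is arbitrary,
$$
\min F_n^0\le\Psi_n(b_*,a_*)+o_P(1).
$$
Strong convexity now gives $\norm{b-b_*}\to0$ and $\norm w-a_*\to0$ in probability. This proves the first claim.

\medskip\noindent\textbf{c) Gaussian signal directions.}
Suppose $N(\beta_0)\to0$. Along subsequences, we may assume that $\norm{\beta_0}$ is bounded below, or else replace $\beta_0$ by $0$ at a cost $o(1)$. Split a bounded vector $b$ into a part $b_1$ in the span of $\beta_0$ and an orthogonal part $b_2$. By Lemma \ref{lem:cf}, $X'b_1$ is asymptotically Gaussian and independent of the centered variable $X'b_2$.

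Let $\Psi_n^G$ be the function $\Psi_n$ for a Gaussian design. Jensen's inequality in \eqref{eq:dual} gives, uniformly on bounded sets,
$$
\Psi_n(b,a)\ge\Psi_n^G(b_1,a)+\frac\tau2\norm{b_2}^2-o(1),\qquad\Psi_n(b_1,a)=\Psi_n^G(b_1,a)+o(1).
$$
For a Gaussian design these hold without error terms, so the minimizer of $\Psi_n^G$ has $b_2=0$. By strong convexity, the two minimizers differ by $o(1)$.

Finally, let the entries of $X$ be independent copies of $x$. Then $|\E(x-\ii t)e^{\ii tx}|=|t|\omega(t)$, where $\omega\le2$ and $\omega(t)\to0$ as $t\to0$. For every $\zeta>0$, it follows that
$$
|\beta_0'd(\theta)|\le\norm{\beta_0}\norm\theta\sup_{|t|\le\zeta}\omega(t)+2\norm{\beta_0}_\infty\norm\theta^2/\zeta .
$$
So $\norm{\beta_0}_\infty\to0$ implies $N(\beta_0)\to0$.
\end{proof}

\appendix
\begin{center}\textbf{APPENDIX}\end{center}

\section{Notes on the limiting problem}\label{app:scalar}

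\begin{proof}[Proof of Proposition \ref{prop:scalar}]
Consider the convex problem
\begin{equation}\label{eq:P}
\text{minimize }\ \cL(V)+\frac\tau2a^2\ \text{ over }(V,a)\in L_2\times\R\ \text{ with }\ \norm{V-aZ}_2\le\sqrt\kappa\,a .
\end{equation}
When $\tau=0$, let $x_0$ be the minimizer of $\rho$.

\medskip\noindent\textbf{Existence.}
By weak lower semicontinuity, it suffices to show that the feasible points with non-positive objective form a bounded set. For $\tau>0$ this follows from \eqref{eq:minorant}.

For $\tau=0$, suppose such points $(V_j,a_j)$ have $a_j\to\infty$. A weak limit point $U$ of $V_j/a_j$ satisfies $\norm{U-Z}_2\le\sqrt\kappa<1$, so $U\ne0$. Convexity and lower semicontinuity give $\cL(sU)\le0$ for all $s>0$. But $\rho$ grows at least linearly in both directions. So as $s\to\infty$, $f(\eps,sU)/s$ increases to a limit that is positive on $\{U\ne0\}$ and zero elsewhere. This contradicts monotone convergence.

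\medskip\noindent\textbf{Optimality conditions.}
There is a strictly feasible point with $\cL<\infty$. So there is a multiplier $\mu\ge0$ such that every solution of \eqref{eq:P} minimizes
$$
\cL(V)+\frac\tau2a^2+\mu\big(\norm{V-aZ}_2-\sqrt\kappa\,a\big)
$$
over $L_2\times\R$, and makes the constraint active if $\mu>0$.

If $\mu=0$, every solution has $a=0$. This is clear for $\tau>0$. For $\tau=0$, $V$ minimizes $\cL$ without constraint, so $V=\eps-x_0$. This is independent of $Z$, whence $a^2\le\norm{V-aZ}_2^2\le\kappa a^2$ and $a=0$.

Now let $(V,a)$ be a solution with $a>0$, so that $\mu>0$. Put $c=\sqrt\kappa\,a/\mu$ and $z=\eps-aZ$. The functions $\mu\norm{\cdot-aZ}_2$ and $\norm{\cdot-aZ}_2^2/(2c)$ have the same gradient at $V$. So $V$ minimizes $\cL+\norm{\cdot-aZ}_2^2/(2c)$, which means that
\begin{equation}\label{eq:kkt}
V=\eps-\prox_c(\rho)(z),\qquad\frac{V-aZ}c\in\partial\rho(\eps-V).
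\end{equation}
The active constraint is the second equation of \eqref{eq:system}, at $(a,c)$. Stationarity in $a$ reads $\tau ca=\E[Z(V-aZ)]+\kappa a$. Gaussian integration by parts gives $\E[Z(V-aZ)]=-a\big(1-\E[\prox_c(\rho)]'(z)\big)$, so this is the first equation.

Conversely, a positive solution $(a,c)$ of \eqref{eq:system} defines $V$ by \eqref{eq:kkt} and $\mu=\sqrt\kappa\,a/c$. These satisfy the first order conditions, so $(V,a)$ solves \eqref{eq:P}.

\medskip\noindent\textbf{Uniqueness.}
For given $a>0$ there is at most one solution $V$, because the constraint is active at every solution and $L_2$ is strictly convex. Suppose $c_1<c_2$ give the same $V$. As $z$ has full support, the two proximal maps coincide. Then $y\in\partial\rho(x)$ implies $(c_2/c_1)y\in\partial\rho(x)$. Subdifferentials are bounded, so $\rho$ is constant. This contradicts the second equation of \eqref{eq:system}.

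For $\tau>0$, $a$ is unique by strict convexity. For $\tau=0$, suppose it is not. By convexity there are solutions $(V_1,a_1)$ and $(V_2,a_2)$ with $0<a_1<a_2$. The constraint is active on the segment joining them. Equality in the triangle inequality then shows that $(V_j-a_jZ)/a_j$ is the same for $j=1,2$. So $V_2=(a_2/a_1)V_1$, and the two subgradients in \eqref{eq:kkt} are equal.

For almost every $\eps$, these identities hold for all values of $Z$, by continuity. Choose $Z$ with $\eps-a_1Z=x_0$. Then $\eps-V_1=x_0$ and the common subgradient is $0$, so $\eps-V_2=x_0$ as well. Thus $V_1=V_2=0$ at this point, and $\eps=x_0$ almost surely. But then $V=0$ is the only minimizer of $\cL$, and $(0,a)$ is feasible only for $a=0$. This contradiction completes the proof of (a) and (b).

\medskip\noindent\textbf{Proof of (c).}
Let $V_0=\big(Z1_{|Z|\le K}+\tfrac12\sqrt\kappa\,\mathrm{sign}\,\rho'(\eps)\big)1_{|\eps|\le K}$. For large $K$, $(aV_0,a)$ is feasible for every $a>0$. As $a\downarrow0$,
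$$
\cL(aV_0)/a\to-\tfrac12\sqrt\kappa\,\E|\rho'(\eps)|1_{|\eps|\le K}<0 .
$$
So $m_*<0$ and $r>0$.

\medskip\noindent\textbf{Proof of (d).}
Let $V$ attain $M(a,\xi)$, and let $\bar V=\E[V\mid\eps,Z]$. Then $\cL(\bar V)\le\cL(V)$ and
$$
\norm{V-\xi-aZ}_2^2=\norm{\bar V-aZ}_2^2+\norm{V-\bar V-\xi}_2^2 .
$$
Hence $M(a,\xi)\ge M(a)$.

Suppose $\tau=0$, $a=r$ and equality holds. Then $(\bar V,r)$ solves \eqref{eq:P}, so $\norm{\bar V-rZ}_2^2=\kappa r^2$ and $V=\bar V+\xi$. If $\xi\ne0$, it takes both signs. Equality in the conditional Jensen inequality then gives $y>0$ such that, almost surely, $\rho$ is affine on the interval of radius $y$ around $\eps-\bar V$.

If $r>0$, then $\eps-\bar V=\prox_c(\rho)(\eps-rZ)$ lies within $y/2$ of $x_0$ with positive probability. This contradicts \textbf{U1}. If $r=0$, then $\bar V=0$. So $\rho$ is almost surely differentiable at $\eps$, with a derivative that is non-zero by \textbf{U1}. This contradicts (c).
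\end{proof}

\section{On large values of $X_i'\theta$}\label{app:tails}

\begin{proof}[Proof of Lemma \ref{lem:basic}(c)]
By \textbf{A2}, $P(\norm X^2>2p)\le\delta_p$ and $\E\norm X^21_{\norm X^2>2p}\le2p\delta_p$. Symmetrization and the contraction principle \cite{LT} give
$$
\E\sup_{\norm\theta\le1}\frac1n\sum_i|X_i'\theta|1_{\norm{X_i}^2>2p}\le\sqrt{\delta_p}+4\sqrt{2p\delta_p/n}\to0 .
$$
We may therefore replace the rows with $\norm{X_i}^2>2p$ by $0$.

The rest is a sample compression argument based on Novikoff's bound for the perceptron \cite{Novikoff}. Let $t\le\sqrt{2p}$ and $\norm\theta\le1$. Put $J=\{i:|X_i'\theta|\ge t\}$ and $s_i=\mathrm{sign}(X_i'\theta)$. Start from $v=0$. As long as some $i\in J$ has $s_iX_i'v\le2p$, add $s_iX_i$ to $v$.

After $j$ steps, $jt\le\theta'v\le\norm v\le\sqrt{6pj}$. So the procedure stops after at most $\ell=\lfloor6p/t^2\rfloor$ steps, with $\norm v\le6p/t$. At that point,
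$$
|X_i'v|>2p\ge t\norm v/3\qquad\text{for all }i\in J .
$$
There are at most $\binom{2n+\ell}\ell$ ways to form a signed sum $v$ of at most $\ell$ rows. Fix one and condition on the rows it uses. By Chebyshev's inequality, each other row satisfies $|X_i'v|>t\norm v/3$ with probability at most $9/t^2$, independently.

Let $m=\lceil nt^{-3/2}\rceil$. For $t\ge t_0(\kappa)$ we have $\ell\le m$, and
$$
P\big(|J|\ge2m\text{ for some }\theta\big)\le\binom{2n+\ell}\ell\binom nm\Big(\frac9{t^2}\Big)^m\le e^{Cnt^{-2}\log t}\Big(\frac{9e}{\sqrt t}\Big)^m\le e^{-m}.
$$
Since $m\ge n(2p)^{-3/4}$, we can take a union bound over the $O(\log n)$ dyadic values of $t$. For $t>\sqrt{2p}$, the set $J$ is empty. So with high probability, $\#\{i:|X_i'\theta|\ge t\}\le Cnt^{-3/2}$ for all $\norm\theta\le1$ and all $t\ge2t_0$. Integrating over $t\ge K$ gives the result.
\end{proof}

\end{document}
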